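# Ranking an Assortment of Products for Revenue: Approximation Thresholds under Markov Chain Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform ranks products for a shopper who reads a random prefix of the list and buys at most one item. Asadpour, Niazadeh, Saberi and Shameli gave an optimal constant-factor approximation for the probability of purchase. For revenue they obtained a logarithmic factor and left the problem open. We study revenue under the Markov chain choice model, where the best assortment of any given size can be approximated within a constant.

Suppose the probability of reading $t$ positions decays as $t^{-a}$. Assuming $\mathrm P\ne\mathrm{NP}$, we prove that a constant-factor approximation exists if and only if $a\ge1$. For $a<1$ we give an $O(\log^{1-a}\Delta)$-approximation, where $\Delta$ is the ratio of the largest to the smallest patience. The exponent $1-a$ is optimal under the Small-Set Expansion Hypothesis. For general random utility models, we find the exact approximation threshold, as a function of the patience distribution, for algorithms that are handed an optimal assortment of every size. This shows that the known $6/\pi^2$ and logarithmic guarantees of that kind cannot be improved.

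## 1. Introduction

An online retailer answers a query with a single list, and shoppers read different amounts of it. The top of the list is an assortment for impatient shoppers, and it is also part of the assortment seen by everyone else. Cheap, popular products earn the most from those who leave early, but they take sales from expensive products further down.

This conflict does not arise if the retailer only counts purchases. Asadpour et al. (2023) showed that this objective is a sum of submodular functions of the prefixes, and they found an optimal $(1-1/e)$-approximation. Revenue is not submodular, and they posed its optimization as an open problem.

> **Problem 1 (Ranking for Revenue).** We are given products $[n]$ with prices $r_j>0$, and a choice model in which $j$ is bought from assortment $S$ with probability $P(j,S)$. Let $R(S)=\sum_{j\in S}r_jP(j,S)$. We are also given the distribution of a positive integer *patience* $\theta$, independent of the shopper's preferences. Find a list $\pi$ of distinct products, of any length, that maximizes
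> $$\mathsf{Rev}(\pi)=\mathbb E\big[R(\{\pi_t:t\le\theta\})\big].$$

Write $W(t)=\mathbb P[\theta\ge t]$ and $\rho=r_{\max}/r_{\min}$. An algorithm achieves *factor* $\gamma\ge1$ if it runs in polynomial time and always earns at least $\mathrm{OPT}/\gamma$.

In a *random utility model*, the shopper draws a preference list and buys the first offered product on it. Such models satisfy *substitution*: $P(j,S)\ge P(j,T)$ whenever $j\in S\subseteq T$. Asadpour et al. achieve factor $O(\log\rho)$ for all of them. At this generality even a single assortment is hard to optimize (Aouad et al. 2018). The central question is therefore whether ranking is tractable when assortment optimization is.

The natural test case is the *Markov chain model* of Blanchet et al. (2016). Here the preference list is the trajectory of a Markov chain on the products, which ends in a no-purchase state. The model contains the multinomial logit model, and cardinality-constrained assortments can be approximated within factor $2+\epsilon$ (Désir et al. 2020).

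The answer depends on the tail of the patience distribution. We say that $\theta$ follows a *power law with exponent $a>0$ and spread $\Delta\in\{1,2,\dots,\infty\}$* if, for some positive integer $t_0$,
$$W(t)=\min\{1,(t_0/t)^a\}\ \text{ for }t\le\Delta t_0,\qquad W(t)=0\ \text{ for }t>\Delta t_0 .$$
The case $t_0=1$, $\Delta=\infty$ is $W(t)=t^{-a}$. Throughout, $a$ is a fixed rational number, and implicit constants may depend on it.

### 1.1. Overview of Technical Contributions

Our results for the Markov chain model are summarized below.

| Exponent | Factor achieved | Factor ruled out |
|---|---|---|
| $a\ge1$ | $O(1)$ (Theorem 1) | |
| $0<a<1$ | $O(\log^{1-a}\min\{\Delta,n\})$ (Theorem 1) | every constant, unless $\mathrm P=\mathrm{NP}$ (Theorem 2) |
| | | $o((\log\Delta/\log\log\Delta)^{1-a})$, under Small-Set Expansion (Theorem 3) |

Taking $a$ small in Theorem 3 also rules out factor $(\log\rho)^{1-\epsilon}$. Under the same hypothesis, the guarantee of Asadpour et al. is thus nearly optimal even for a single Markov chain.

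**The algorithm.** We lift the problem to assortment optimization over a matroid. To analyze the lift, we take a good assortment for each of the $L\approx\log\Delta$ scales of patience and keep about a $1/L$ fraction of each. The Markov property lets us do this so that the survivors take few sales from one another. Each survivor moves up the list by a factor $L$ and is seen $L^a$ times as often. The net loss is $L^{1-a}$.

**Hardness.** We first encode Max-Cut in a chain with five price levels. Substituting this chain for each of its own states multiplies the gap, which rules out every constant. For the sharp exponent, we use a chain in which good assortments for different scales can coexist only if they follow a small non-expanding set in a graph.

**General choice models.** Suppose an algorithm is handed an optimal assortment of each size. Theorem 4 shows that the best factor it can achieve is exactly
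$$\kappa(\theta)=\mathbb E\left[\frac{\theta}{m(\theta)}\right],\qquad\text{where } m(k)=\mathbb E[\min\{\theta,k\}].$$
For power laws with $a<1$ this is of order $\log\Delta$. So the improvement in Theorem 1 needs more than the ability to optimize assortments.

### 1.2. Related Work

Ranking for engagement was studied by Ferreira et al. (2022) and Asadpour et al. (2023). For revenue, Aouad and Segev (2021) give an approximation scheme under the multinomial logit model. Gallego et al. (2020) use optimal assortments to earn a $6/\pi^2$ fraction of the optimum when patience is new better than used in expectation (NBUE), a condition that excludes heavy tails. Theorem 4(a) follows their approach.

The closest work is that of El Housni and Udwani (2023). For a more general placement problem, they lose a factor logarithmic in the number of positions, both with an assortment oracle and under Markov chain choice. To our knowledge, logarithmic factors were the best known for Markov chain ranking with $a<1$, and a constant factor had not been ruled out.

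Désir et al. (2020) prove that cardinality-constrained assortment optimization under Markov chain choice is APX-hard. Udwani (2021) achieves factor 4 under any matroid constraint, and we use his algorithm as a subroutine.

Several of our tools have precedents. Making one copy of each product per position comes from Asadpour et al., and Udwani uses copies with different prices for joint pricing. Lemma 2 is in the spirit of the rounding schemes of Alaei (2014) and Feldman et al. (2016). Amplifying a gap by substitution is classical; see Karger et al. (1997). Our Max-Cut gadget uses the edge–vertex form from the cut-norm reduction of Alon and Naor (2006). Section 4 uses the exponentially spaced prices of Aouad et al. (2018).

## 2. Ranking for Revenue under Markov Chain Choice

We compare our algorithm with a platform that observes $\theta$ before choosing what to show. That platform earns
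$$U=\mathbb E\Big[\max_{|S|\le\theta}R(S)\Big]\ge\mathrm{OPT}.$$
We use the following result.

**Proposition 1 (Udwani 2021).** *Given a Markov chain choice model, prices, and a matroid on the products, one can find in polynomial time an independent assortment whose revenue is at least $1/4$ of that of the best independent assortment.*

> **Algorithm 1.**
> 1. Replace each product $j$ by a path $j^1\to j^2\to\dots\to j^n$. Arrivals and transitions into $j$ now enter $j^1$. Transitions out of $j$ now leave $j^n$.
> 2. Give $j^t$ the price $r_jW(t)$.
> 3. Apply Proposition 1 with the partition matroid that allows one element for each superscript $t$. Call the result $\Pi$.
> 4. For each product $j$ with a copy in $\Pi$, let $t(j)$ be its smallest superscript in $\Pi$. List these products in increasing order of $t(j)$.

Irrational values of $W$ can be rounded within a factor 2, which affects only constants.

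**Theorem 1.** *Suppose choice follows a Markov chain and patience follows a power law with exponent $a$ and spread $\Delta$. Let $L=\lceil\log_2\min\{\Delta,n\}\rceil$. Algorithm 1 earns $\Omega(U/(L+1)^{1-a})$ if $a<1$, and $\Omega(U)$ if $a\ge1$.*

### 2.1. Analyzing Algorithm 1

**(I) The lifted objective.** For a list $\pi$ with product set $T$, define
$$F(\pi)=\sum_t r_{\pi_t}W(t)\,P(\pi_t,T).$$
This counts only the sales in which the shopper sees her favorite among all listed products.

**Lemma 1.** *Algorithm 1 earns at least $\frac14\max_\pi F(\pi)$.*

*Proof.* Any list $\pi$ gives an independent set $\{(\pi_t)^t\}_t$ with lifted revenue $F(\pi)$. If $T$ is the set of products with a copy in $\Pi$, the lifted revenue of $\Pi$ is $\sum_{j\in T}r_jW(t(j))P(j,T)$. The numbers $t(j)$ are distinct, so the output $\hat\pi$ puts $j$ in position at most $t(j)$. Hence $F(\hat\pi)\ge\frac14\max_\pi F(\pi)$. Finally, $\mathsf{Rev}(\hat\pi)\ge F(\hat\pi)$ by substitution. ∎

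**(II) Merging assortments.** Keeping each product with the same small probability does not merge assortments well, because a trajectory may pass very many products of one assortment before it reaches another. The next lemma finds probabilities that do work.

**Lemma 2.** *Let $S_0,\dots,S_L$ be disjoint assortments, and let $p_\ell\ge0$ satisfy $\sum_\ell p_\ell\le1$. There is a random set $T\subseteq\bigcup_\ell S_\ell$, with products included independently, such that for every $j\in S_\ell$,*
$$\mathbb P[j\in T]\le p_\ell\qquad\text{and}\qquad \mathbb E[P(j,T)]=\tfrac12\,p_\ell P(j,S_\ell).$$

*Proof.* Let $h_j$ be the probability that the trajectory visits $j$, and discard products with $h_j=0$. Let $h_{ij}$ be the same probability for a trajectory started at $i$. For $j\in S_\ell$ put $\nu_j=p_\ell P(j,S_\ell)$, so that $\nu_j\le p_\ell h_j$.

The strong Markov property at the first visit to $S_\ell$ gives $\sum_{i\in S_\ell}P(i,S_\ell)h_{ij}\le h_j$. Therefore
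$$\sum_i\nu_ih_{ij}\le h_j\quad\text{for every }j. \tag{1}$$

Include each $j$ in $T$ independently with probability $y_j\in[0,\nu_j/h_j]$. Let $\psi_j(y)$ be the probability that the trajectory reaches $j$ without first visiting another member of $T$. Then $\mathbb E[P(j,T)]=y_j\psi_j(y)$. The map
$$y\longmapsto\left(\frac{\nu_j}{\max\{h_j,\,2\psi_j(y)\}}\right)_j$$
is continuous and sends this box to itself. By Brouwer's theorem it has a fixed point $y$. There we have $y_i\psi_i\le\nu_i/2$ for all $i$.

If the trajectory first reaches $j$ after another member of $T$, then its first member of $T$ is some $i\neq j$, and it visits $j$ afterwards. By the strong Markov property and (1),
$$h_j-\psi_j\le\sum_{i\ne j}y_i\psi_ih_{ij}\le h_j/2 .$$
Thus $2\psi_j\ge h_j$, and the fixed-point equation gives $y_j\psi_j=\nu_j/2$. ∎

**(III) Splitting the benchmark into scales.**

**Lemma 3.** *There are disjoint assortments $S_0,\dots,S_L$ with $|S_\ell|\le2^\ell t_0$ and $U\le2^a\sum_\ell2^{-a\ell}R(S_\ell)$.*

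*Proof.* Let $O_\ell$ be an optimal assortment of size at most $2^\ell t_0$. Let $Z_\ell=O_\ell\setminus\bigcup_{i<\ell}O_i$, and let $S_\ell$ be a subset of $Z_\ell$ of maximum revenue. Substitution makes $R$ subadditive, so
$$R(O_\ell)\le\sum_{i\le\ell}R(O_\ell\cap Z_i)\le\sum_{i\le\ell}R(S_i).$$
Let $\ell(\theta)\le L$ be the least $\ell\ge0$ with $2^\ell t_0\ge\min\{\theta,n\}$. Then $U\le\mathbb E[R(O_{\ell(\theta)})]$. The lemma follows from $\mathbb P[\ell(\theta)\ge i]\le2^{-a(i-1)}$. ∎

*Proof of Theorem 1.* Put $\beta_\ell=2^{-\ell/2}+1/(L+1)$. Then
$$\sum_\ell\beta_\ell\le5,\qquad 2^{-\ell}\le\beta_\ell\le2,\qquad\sum_{i\le\ell}2^i\beta_i\le4\cdot2^\ell\beta_\ell .$$
Apply Lemma 2 to the sets of Lemma 3 with $p_\ell=\beta_\ell/32$. Let $\pi$ list $T\cap S_0$, then $T\cap S_1$, and so on.

Fix $j\in S_\ell$ and put $\tau=t_02^\ell\beta_\ell/4$. Condition on the trajectory and on $j$ being its first member of $T$. This excludes the products visited before $j$ and leaves the other inclusion probabilities unchanged. So the expected number of products listed above $j$ is at most $\sum_{i\le\ell}2^it_0p_i\le\tau/2$. With conditional probability at least $1/2$, the position of $j$ is at most $\lceil\tau\rceil$.

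Since $1/4\le\tau\le2^{L-1}t_0\le\Delta t_0$, we have $\lceil\tau\rceil\le\min\{4\tau,\Delta t_0\}$. Hence $W(\lceil\tau\rceil)\ge(2^\ell\beta_\ell)^{-a}$, and
$$\mathbb E[F(\pi)]\ge\sum_\ell\frac{p_\ell}{2}R(S_\ell)\cdot\frac12(2^\ell\beta_\ell)^{-a}=\frac1{128}\sum_\ell\beta_\ell^{1-a}\,2^{-a\ell}R(S_\ell).$$
We have $\beta_\ell^{1-a}\ge(L+1)^{a-1}$ if $a<1$, and $\beta_\ell^{1-a}\ge2^{1-a}$ if $a\ge1$. Lemmas 1 and 3 finish the proof. ∎

## 3. Hardness of Ranking under Heavy-Tailed Patience

Fix $a\in(0,1)$. Both theorems in this section concern Problem 1 under Markov chain choice.

**Theorem 2.** *Let $W(t)=t^{-a}$. No algorithm achieves a constant factor unless $\mathrm P=\mathrm{NP}$. Moreover, for some $c>0$, no algorithm achieves factor $(\log n)^c$ unless NP has quasi-polynomial-time algorithms.*

The *expansion* of a vertex set $S$ in a regular graph is the probability that one random-walk step from a uniform vertex of $S$ leaves $S$.

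**Small-Set Expansion Hypothesis (Raghavendra and Steurer 2010).** For every $\eta>0$ there is a rational $\delta\in(0,1/2]$ such that, for regular graphs on $N$ vertices, it is NP-hard to distinguish the following cases.

- *Yes:* some set of size $\delta N$ has expansion at most $\eta$.
- *No:* every set of size $\delta N$ has expansion at least $1-\eta$.

**Theorem 3.** *Assume this hypothesis. There is $c>0$ such that, for every sufficiently large constant $\Delta$, it is NP-hard to achieve factor $c(\log\Delta/\log\log\Delta)^{1-a}$ for power laws with exponent $a$ and spread at most $\Delta$. This holds even when $\rho\le\Delta$.*

### 3.1. From Layered Chains to Ranking Instances

A *layered chain* is a finite Markov chain with rational probabilities that terminates with probability one. Each state $j$ has a *level* $\ell(j)\in[K]$ and a rational *weight* $g_j\in[1,\bar g]$. Let $\phi_j>0$ be the expected number of visits to $j$.

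Choose a positive integer $b$ such that every $bg_j\phi_j$ is an integer. Let $D$ be the least integer with
$$D^{\min\{a,1-a\}}\ge\frac{8K\bar g}{1-a},\qquad\text{and put}\qquad k_\ell=bD^{2\ell}. \tag{2}$$

Replace each state $j$ of level $\ell$ by $g_j\phi_jk_\ell$ products, each with price $g_j\lceil k_\ell^a\rceil$. Every visit to $j$ becomes a visit to a fresh uniformly random copy of $j$. This is a Markov chain choice model. By (2), products of larger level are more expensive. For each product of level $\ell$,
$$k_\ell^{a-1}\le(\text{price})\times(\text{expected number of visits})\le2k_\ell^{a-1}. \tag{3}$$

The windows $I_\ell=(k_\ell/D,\,Dk_\ell]$ are consecutive disjoint intervals of positions. A listed product of level $\ell$ is *well placed* if its position lies in $I_\ell$.

We compute with $W(t)=t^{-a}$. Our upper bounds on revenue use only $W(t)\le t^{-a}$. Our lower bounds use only
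$$\mathbb P[t\le\theta\le Dk_\ell]\ge t^{-a}-(Dk_\ell)^{-a}\quad\text{for }t\in I_\ell. \tag{4}$$
So, after dividing revenues by $t_0^a$, all estimates also hold for the power law with $t_0=k_1/D$ and spread $D^{2K}$.

**Lemma 4.** *In any list, the products that are not well placed earn at most $1$ in total.*

*Proof.* By (3), products of level $\ell$ placed above their window earn at most
$$\sum_{t\le k_\ell/D}2k_\ell^{a-1}t^{-a}\le\frac{2D^{a-1}}{1-a}.$$
Those placed below it are sold only when $\theta>Dk_\ell$, so they earn at most $2\bar gD^{-a}$. By (2), each bound is at most $1/(4K)$. ∎

A *marking* $x$ assigns each state $j$ a number $x_j\in[0,1]$. Each visit to $j$ is then *marked* independently with probability $x_j$. Any set of products induces a marking, in which $x_j$ is the fraction of copies of $j$ in the set.

### 3.2. Ruling Out Constant Factors

Call a layered chain *simple* if no trajectory visits a level twice. In a simple chain, let $s_j(x)$ be the probability, given that $j$ is visited, that no earlier visit of smaller level is marked. Put $q=1/(1-a)$ and define
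$$V_\ell(x)=\sum_{j:\ell(j)=\ell}g_j\phi_jx_j\,s_j(x)^q,\qquad V(x)=\sum_\ell V_\ell(x).$$
Let $\mathrm{hit}(x)$ be the probability that some visit is marked. A simple chain is *$\mu$-exact*, for $\mu>0$, if

- $V(x)\le\mu\cdot\mathrm{hit}(x)$ for every marking $x$, and
- $V(x)=\mu$ for some $0/1$ marking $x$.

The second marking necessarily has $\mathrm{hit}(x)=1$.

**(I) Revenue determines $\mu$ approximately.** For nonempty $J\subseteq[K]$, watch the chain only while its level is in $J$. The result is again a Markov chain, and it is computable in polynomial time. Apply Section 3.1 to it with the same $b$, $D$ and $k_\ell$. Let $\mathrm{OPT}_J$ be the optimal revenue.

**Lemma 5.** *For a $\mu$-exact chain,*
$$\frac12\left(\frac{\mu}{1+\ln K}\right)^{1-a}-1\ \le\ \max_J\frac{\mathrm{OPT}_J}{|J|^a}\ \le\ 2(2\ln D)^a\mu^{1-a}+1 .$$

*Proof.* For the upper bound, fix $J$ and a list. Let $x$ be the marking induced by its well-placed products. A shopper who sees a well-placed product also sees all well-placed products of smaller level. So, by (3), a well-placed copy of $j$ in position $t\in I_\ell$ earns at most $2k_\ell^{a-1}t^{-a}s_j(x)$.

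The sum of $s_j(x)^q$ over the well-placed products of level $\ell$ is $k_\ell V_\ell(x)$. By Hölder's inequality, these products earn at most
$$2k_\ell^{a-1}\Big(\sum_{t\in I_\ell}\frac1t\Big)^a\big(k_\ell V_\ell(x)\big)^{1-a}\le2(2\ln D)^aV_\ell(x)^{1-a}.$$
Now use $\sum_{\ell\in J}V_\ell(x)^{1-a}\le|J|^a\mu^{1-a}$ and Lemma 4.

For the lower bound, take a $0/1$ marking $x$ with $V(x)=\mu$. For some $i$, the $i$-th largest value $V_\ell(x)$ is at least $\mu/(i(1+\ln K))$. So there is a nonempty set $J$ with
$$V_\ell(x)\ge\frac{\mu}{|J|(1+\ln K)}\quad\text{for all }\ell\in J. \tag{5}$$
List all copies of the states with $x_j=1$ and $\ell(j)\in J$. Order them by increasing level, and within a level by decreasing $s_j(x)$.

Fix $\ell\in J$, and let $s_{(1)}\ge s_{(2)}\ge\cdots$ be the values $s_j(x)$ of its listed products. There are at most $\bar gk_\ell$ of them, and at most $u=k_\ell/D$ products of smaller level precede them. Consider the event that

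- $i+u\le\theta\le Dk_\ell$, and
- the trajectory visits the $i$-th product of level $\ell$ before any listed product of smaller level.

On this event the shopper buys that product or a more expensive one. These events are disjoint for different $\ell$ because the windows are disjoint. They are disjoint for different $i$ because the chain is simple. By (2) and (4), the condition on $\theta$ has probability at least $\frac12(i+u)^{-a}$. So level $\ell$ accounts for revenue at least
$$\frac{k_\ell^{a-1}}2\sum_is_{(i)}(i+u)^{-a}\ \ge\ \frac{k_\ell^{a-1}}2\Big(\sum_is_{(i)}i^{-a}-\sum_{i\le u}i^{-a}\Big).$$

Let $Y=\sum_is_{(i)}^q=k_\ell V_\ell(x)$. Since $s_{(i)}^q\le Y/i$ and $(q-1)/q=a$, we have $s_{(i)}^q\le s_{(i)}(Y/i)^a$. Summing over $i$ gives $\sum_is_{(i)}i^{-a}\ge Y^{1-a}$. By (2), the revenue above is therefore at least $\frac12V_\ell(x)^{1-a}-1/K$. Sum over $\ell\in J$ and use (5). ∎

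**(II) Exact values multiply.** Given simple chains $\mathcal C$ and $\mathcal C'$, form $\mathcal C\otimes\mathcal C'$ by replacing each state $j$ of $\mathcal C$ with its own copy of $\mathcal C'$. When that copy terminates, the outer chain moves on from $j$. State $(j,j')$ has weight $g_jg_{j'}$ and level $(\ell(j),\ell(j'))$. Levels are ordered lexicographically. The new chain is simple.

**Lemma 6.** *If $\mathcal C$ is $\mu$-exact and $\mathcal C'$ is $\mu'$-exact, then $\mathcal C\otimes\mathcal C'$ is $\mu\mu'$-exact.*

*Proof.* Let $x^j$ be the restriction of a marking $x$ to copy $j$, and put $y_j=\mathrm{hit}(x^j)$. Regard $y$ as a marking of $\mathcal C$. The inner runs are independent, and no outer level repeats. Hence $s_{(j,j')}(x)=s_j(y)\,s_{j'}(x^j)$ and $\mathrm{hit}(x)=\mathrm{hit}(y)$. It follows that
$$V(x)=\sum_jg_j\phi_js_j(y)^q\,V(x^j)\le\mu'V(y)\le\mu\mu'\,\mathrm{hit}(x).$$
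For the product of two optimal $0/1$ markings, both inequalities are equalities and $\mathrm{hit}(x)=1$. ∎

**(III) A chain that encodes Max-Cut.** Let $\mathrm{cut}(G)$ be the largest fraction of edges in a cut of $G$. There are constants $c_1>c_2$ for which it is NP-hard to distinguish $\mathrm{cut}(G)\ge c_1$ from $\mathrm{cut}(G)\le c_2$ (Arora et al. 1998, Håstad 2001).

**Lemma 7.** *There are constants $\mu_1>\mu_2>1$ with the following property. From $G$ one can build in polynomial time a $\mu$-exact chain with five levels and bounded weights, where $\mu\ge\mu_1$ if $\mathrm{cut}(G)\ge c_1$, and $\mu\le\mu_2$ if $\mathrm{cut}(G)\le c_2$.*

*Proof.* Remove isolated vertices and replace each edge by two opposite arcs. Let $C=2^{q+1}$, and let $\sigma\le1/(2q)$ be a small positive rational constant. The states are as follows.

| State | Level | Weight |
|---|---|---|
| a final state $o$ | 1 | $H$, the sum of the four weights below |
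| each arc $(u,v)$ | 2 | $q(C+1)$ |
| each vertex $v$ | 3 | $1$ |
| $e_v$, for each vertex $v$ | 4 | $2C$ |
| $z_v$, for each vertex $v$ | 5 | $2^q$ |

Draw a uniform arc $(u,v)$. Visit its state with probability $\sigma$, and otherwise skip it. Then follow one of the routes
$$e_u\to u\to z_u\to o\qquad\text{or}\qquad v\to z_v\to o,$$
each with probability $1/2$, and terminate. This is a simple Markov chain.

Let $d_v$ be the fraction of arcs that leave $v$. Let $A_v$ and $B_v$ be the averages of $x$ over the arcs leaving and entering $v$, respectively. The average of $x$ over all arcs is $\bar x=\sum_v d_vA_v=\sum_v d_vB_v$. The states other than $o$ contribute
$$V^\circ(x)=q(C+1)\sigma\bar x+\sum_vd_v\Big[Cx_{e_v}(1-\sigma A_v)^q+x_v\Big(1-\sigma\tfrac{A_v+B_v}2\Big)^q+2^qx_{z_v}s_{z_v}^q\Big],$$
where
$$s_{z_v}=\tfrac12(1-x_v)\big[(1-\sigma B_v)+(1-x_{e_v})(1-\sigma A_v)\big].$$

The function $V^\circ$ is convex in each coordinate, so its maximum $\mu_0$ is attained at a $0/1$ marking. We may take $x_{z_v}=1$. We may also take $x_{e_v}=1$: inside the bracket, this gains at least $C/2=2^q$ and loses at most $2^q$. The better choice of $x_v$ then makes the last two terms of the bracket sum to
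$$\Big(1-\sigma\min\{\tfrac{A_v+B_v}2,B_v\}\Big)^q=\Big(1-\sigma B_v+\tfrac\sigma2(B_v-A_v)^+\Big)^q.$$
Expand to first order in $\sigma$. The terms in $\bar x$ cancel, leaving
$$\mu_0=C+1+\frac{q\sigma}2\max_x\sum_vd_v(B_v-A_v)^++O(\sigma^2).$$
With $X$ ranging over vertex sets, the maximum here equals
$$\max_{X}\max_x\ \mathbb E_{(u,v)}\big[x_{(u,v)}(\mathbf 1_X(v)-\mathbf 1_X(u))\big]=\mathrm{cut}(G)/2 .$$

We next check exactness. Let $p$ be the probability that some visit before $o$ is marked. The marked weight before $o$ is at most $H$ on every trajectory, so $V^\circ(x)\le Hp$. Also $V^\circ(x)\le\mu_0$ and $\mathrm{hit}(x)=x_o+(1-x_o)p$. Therefore
$$V(x)=V^\circ(x)+Hx_o\le x_o(\mu_0+H)+(1-x_o)Hp\le(\mu_0+H)\,\mathrm{hit}(x).$$
Equality holds at a $0/1$ maximizer of $V^\circ$ with $x_o=1$. So the chain is $\mu$-exact with
$$\mu=H+C+1+\frac{q\sigma}{4}\,\mathrm{cut}(G)+O(\sigma^2).$$

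Finally, round the four lower weights in the table up to rationals within $\sigma^2$, and keep $H$ equal to their sum. The exactness argument is unchanged, and $\mu$ moves by $O(\sigma^2)$. A small enough $\sigma$ gives the claim. ∎

*Proof of Theorem 2.* Take the $d$-fold product of the chain in Lemma 7. By Lemma 6 it is $\mu^d$-exact. It has $K=5^d$ levels and $|G|^{O(d)}$ states, and we may take $b=|G|^{O(d)}$. Also $\ln D=O(d)$.

For large $d$, Lemma 5 shows that $\max_J\mathrm{OPT}_J/|J|^a$ differs between the two cases by a factor at least
$$(\mu_1/\mu_2)^{(1-a)d}/O(d)=K^{\Omega(1)}.$$
The revenue of a given list can be computed to high accuracy in polynomial time. So an algorithm with a smaller factor, run on the fewer than $2^K$ instances, decides the Max-Cut gap problem.

For constant $d$ this takes polynomial time, which proves the first claim. For $d=\lceil\log_2\log_2|G|\rceil$ it takes quasi-polynomial time, and $\log n=O(d\log|G|+dK)=O(K^2)$. This proves the second claim. ∎

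### 3.3. The Optimal Exponent

Fix $K\ge2$ and give every state weight $1$. Take $D$ from (2), and apply the hypothesis with $\eta=1/(4K^2D^2)$. Let $G$ be the given graph and put $b=\delta N$. We may assume $b\ge2$.

The chain has a state $(v,\ell)$ of level $\ell$ for each vertex $v$ and each $\ell\in[K]$. It runs in *rounds*. In each round it draws a random walk $v_K,v_{K-1},\dots,v_1$ from a uniform start, and visits $(v_K,K),\dots,(v_1,1)$ in this order. It then terminates with probability $\delta$, and otherwise begins an independent round. Every state has $\phi_j=1/(\delta N)=1/b$, so Section 3.1 gives each state of level $\ell$ exactly $D^{2\ell}$ copies.

Say that level $\ell$ *wins* if the first marked visit of level at most $\ell$ exists and has level exactly $\ell$. Let $\mathrm{win}(x)$ be the expected number of winning levels.

**Lemma 8.** *In the Yes case, let $S$ be the non-expanding set. Marking $S$ at every level gives $\mathrm{win}(x)\ge K/3$.*

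*In the No case, suppose $\sum_vx_{(v,\ell)}\le yb$ for every $\ell$, where $0\le y\le D$. Then $\mathrm{win}(x)\le3\ln(1+Ky)$.*

*Proof.* In the Yes case, each step of the walk leaves $S$ with probability at most $\eta\delta$, and enters $S$ with the same probability. So a round is fully marked with probability at least $\delta(1-K\eta)$. It contains a mark with probability $p\le\delta(1+K\eta)$. All levels win if the first round containing a mark is fully marked. This happens with probability at least
$$\frac{\delta(1-K\eta)}{1-(1-p)(1-\delta)}\ge\frac{1-K\eta}{2+K\eta}\ge\frac13 .$$

In the No case, let $A$ be the random-walk matrix of $G$. We claim that
$$f^\top A^tf'\le6\eta b \tag{6}$$
for all $t\ge1$ and all $f,f'\in[0,1]^N$ with coordinate sums at most $b$.

Since $A$ is doubly stochastic, $A^{t-1}f'$ is again such a vector, so it suffices to treat $t=1$. By bilinearity we may assume that $f$ and $f'$ are indicators of sets of size at most $b$. Both sets lie in a set $X$ of size $2b$. A random $b$-subset $S$ of $X$ contains any given pair with probability at least $1/6$, and it satisfies $\mathbf 1_S^\top A\mathbf 1_S\le\eta b$. Thus $\mathbf 1_X^\top A\mathbf 1_X\le6\eta b$, which proves (6).

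Apply (6) to the vectors $x_{(\cdot,\ell)}/D$. It shows that any two given levels are both marked in a round with probability at most $6D^2\eta\delta$.

Let $\lambda_\ell\le y\delta$ be the probability that level $\ell$ is marked in a round, and put $\Lambda_\ell=\sum_{i\le\ell}\lambda_i$. Let $p_\ell$ be the probability that a round has a mark of level at most $\ell$. Inclusion–exclusion gives $p_\ell\ge\Lambda_\ell-3K^2D^2\eta\delta\ge\Lambda_\ell-\delta$. So level $\ell$ wins with probability at most
$$\frac{\lambda_\ell}{1-(1-p_\ell)(1-\delta)}\le\frac{\lambda_\ell}{\max\{p_\ell,\delta\}}\le\frac{3\lambda_\ell}{\Lambda_\ell+\delta}.$$
The sum over $\ell$ is at most $3\ln(1+\Lambda_K/\delta)\le3\ln(1+Ky)$. ∎

*Proof of Theorem 3.* In the Yes case, list all copies of $S\times[K]$ by increasing level. Those of level at most $\ell$ occupy at most $2k_\ell$ positions. If $2k_\ell\le\theta\le Dk_\ell$ and level $\ell$ wins, the shopper pays at least $k_\ell^a$. By (2) and (4), this range of $\theta$ has probability at least $k_\ell^{-a}/4$. The ranges are disjoint, so the revenue is at least $K/12$.

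In the No case, fix any list. On a given trajectory, consider the well-placed products of level $\ell$ that are visited before every well-placed product of smaller level. Let $t_\ell$ be the smallest position among them, or $\infty$ if there are none. A well-placed product of level $\ell$ can be sold only if $\theta\ge t_\ell$. So these products earn at most
$$2\,\mathbb E\big[(k_\ell/t_\ell)^a\big]=2\int_0^\infty\mathbb P\big[t_\ell\le k_\ell u^{-1/a}\big]\,du .$$

Let $x^u$ be the marking induced by taking, at each level $\ell$, the well-placed products in positions at most $k_\ell u^{-1/a}$. It satisfies the condition of Lemma 8 with $y=\min\{D,u^{-1/a}\}$. If $t_\ell\le k_\ell u^{-1/a}$, then level $\ell$ wins under $x^u$. With Lemma 4, the revenue is therefore at most
$$1+6\int_0^\infty\ln(1+Ku^{-1/a})\,du=1+6K^a\int_0^\infty\ln(1+z^{-1/a})\,dz=O(K^a).$$
The last integral is finite because $a<1$.

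The gap is $\Omega(K^{1-a})$, and the reduction is polynomial for fixed $K$. The spread and the price ratio are both at most $D^{2K}=\exp(O(K\log K))$. Choose the largest $K$ with $D^{2K}\le\Delta$. ∎

## 4. An Exact Threshold for General Choice Models

We now allow any random utility model, and we hand the algorithm an optimal assortment $O_k$ of size at most $k$ for every $k\in[n]$. Recall that $m(k)=\mathbb E[\min\{\theta,k\}]$ and $\kappa(\theta)=\mathbb E[\theta/m(\theta)]$.

A fixed patience distribution with finite support makes Problem 1 solvable by enumeration. We therefore fix its shape and let its scale grow, noting that $\kappa(N\theta)=\kappa(\theta)$.

**Theorem 4.** *Suppose the assortments $O_k$ are given.*

*(a) Factor $\kappa(\theta)$ is achievable for every random utility model.*

*(b) Fix $\theta$ with finite support and rational probabilities. It is NP-hard to achieve any factor below $\kappa(\theta)$ when patience is $N\theta$, the integer $N$ is part of the input, and the preference lists are given explicitly.*

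*(c) If the patience distribution is part of the input, it is NP-hard to achieve factor $c\log n$, for some $c>0$.*

*Proof of (a).* Sort $O_k$ by decreasing $r_jP(j,O_k)$. By substitution, the first $i$ products earn at least $R(O_k)\min\{i,k\}/k$. So the list earns at least $R(O_k)m(k)/k$. Let $Y$ be the largest of these bounds. Since $k/m(k)$ is nondecreasing, $\mathrm{OPT}\le U\le Y\,\mathbb E[\theta/m(\theta)]$. ∎

*Proof of (b).* Let $k_1<\dots<k_K$ be the support of $\theta$, let $k_0=0$, and fix a small rational $\epsilon>0$. Put $u_\ell=1/m(k_\ell)\le1$ and $u_{K+1}=0$. Define $G_\ell(k)=u_\ell\min\{k,k_\ell\}$, so that $\mathbb E[G_\ell(\theta)]=1$.

We use the following form of the PCP theorem (Feige et al. 1996, Arora et al. 1998). Given a 3-CNF formula and an integer $t$ in unary, one can build in polynomial time a graph $\Gamma$ and an integer $N$ with this property: the independence number $\alpha(\Gamma)$ equals $N$ if the formula is satisfiable, and is at most $N/t$ otherwise. Take $t=\lceil k_K/\epsilon\rceil$.

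**(I) The instance.** There are two kinds of products.

- The *decoy* class $\mathcal D_\ell$ has $Nk_\ell$ products with a common price.
- The *hidden* class $\mathcal H_\ell$ consists of the vertices of $k_\ell-k_{\ell-1}$ disjoint copies of $\Gamma$, with distinct prices.

Prices increase in the order $\mathcal D_1,\dots,\mathcal D_K,\mathcal H_K,\dots,\mathcal H_1$. Consecutive distinct prices differ by a factor $M$.

A *demand* $(j,X,\omega)$ consists of a product $j$, a set $X$ of strictly cheaper products, and a weight $\omega$. It stands for a mass $\omega/r_j$ of shoppers who buy the cheapest offered product in $X\cup\{j\}$, with ties broken in a fixed order. Normalizing the masses scales all revenues equally, so we ignore it. The demands are as follows.

- Each $j\in\mathcal D_\ell$ has one demand, of weight $u_\ell/N$, with $X=\bigcup_{i<\ell}\mathcal D_i$.
- Each $j\in\mathcal H_i$ has one demand for every $\ell\ge i$, of weight $(1-\epsilon)(u_\ell-u_{\ell+1})/N$. Its set $X$ consists of all decoys, all of $\mathcal H_{\ell+1},\dots,\mathcal H_K$, and the cheaper neighbors of $j$ in its copy of $\Gamma$.

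Let $f(S)$ be the total weight of the demands with $j\in S$ and $X\cap S=\emptyset$. Any other demand pays at most $\omega/M$. So a polynomially large $M$ ensures
$$0\le R(S)-f(S)<\epsilon u_K/N\quad\text{for all }S. \tag{7}$$

**(II) Optimal assortments are easy.** Suppose $S$ contains a decoy, and let $\ell$ be the least index with $S\cap\mathcal D_\ell\ne\emptyset$. Then $R(S)$ depends only on $\ell$ and $|S\cap\mathcal D_\ell|$, and
$$f(S)=u_\ell|S\cap\mathcal D_\ell|/N\le G_\ell(|S|/N).$$

Now suppose $S$ is nonempty and has no decoy. Let $\ell$ be the largest index with $S\cap\mathcal H_\ell\neq\emptyset$. Each member of $S$ with no cheaper neighbor in $S$ contributes $(1-\epsilon)u_\ell/N$ to $f(S)$, and the other members contribute nothing. The contributing members form an independent set in $k_\ell$ copies of $\Gamma$. Thus
$$f(S)\le(1-\epsilon)\,u_\ell\min\{|S|,\,k_\ell\,\alpha(\Gamma)\}/N. \tag{8}$$
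By (7) and (8), $R(S)<G_\ell(|S|/N)$. A subset of $\mathcal D_\ell$ of size at most $|S|$ earns at least this much. So each $O_k$ can be found by comparing $K$ sets of decoys, and the reduction can supply it.

**(III) The gap.** If the formula is satisfiable, list a maximum independent set of $\mathcal H_1$, then one of $\mathcal H_2$, and so on. The first $Nk_\ell$ products earn at least $(1-\epsilon)u_\ell k_\ell$. The list therefore earns at least $(1-\epsilon)\kappa(\theta)$.

If the formula is unsatisfiable, (8) gives $f(S)\le\epsilon$ for every decoy-free $S$. Fix a list. Let $\ell(i)$ be the least index of a decoy class among its first $Nk_i$ positions, or $K$ if there is none. Then $\ell(i)$ is nonincreasing in $i$, and the revenue is at most
$$2\epsilon+\sum_i\mathbb P[\theta=k_i]\,G_{\ell(i)}(k_i).$$

Suppose $\ell(\cdot)$ has a constant run of value $\ell$ followed by a run of value $\ell'<\ell$. The ratio $G_\ell(k)/G_{\ell'}(k)$ is nondecreasing in $k$. So either $G_\ell\ge G_{\ell'}$ throughout the second run, or $G_{\ell'}\ge G_\ell$ throughout the first. In both cases we can merge the two runs without decreasing the sum. Repeating this makes $\ell(\cdot)$ constant, and then the sum equals $1$.

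The gap is $(1-\epsilon)\kappa(\theta)/(1+2\epsilon)$, and $\epsilon$ is arbitrary. ∎

*Proof of (c).* The reduction is polynomial in $k_K$ and the size of the formula. Take $k_\ell=4^\ell$ and $W(k_\ell)=2^{1-\ell}$, with $K$ the logarithm of the formula size, rounded up. Then $m(k_\ell)\le2^{\ell+2}$ and $\mathbb P[\theta=k_\ell]\ge2^{-\ell}$. Hence $\kappa(\theta)\ge K/4=\Omega(\log n)$. ∎

**Remark 1.** Truncated geometric distributions and their multiples are NBUE. As the mean grows and the truncation is removed, $\kappa$ tends to $\int_0^\infty x/(e^x-1)\,dx=\pi^2/6$. So part (b) shows that the guarantee of Gallego et al. (2020) is optimal in this model.

The upper bounds on revenue in our hardness proofs remain valid if positions may be left empty or filled with repeated products. So part (c) shows that the logarithmic loss of El Housni and Udwani (2023) is necessary, even when shoppers only read prefixes.

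**Remark 2.** Theorem 4 limits what optimal assortments of the given instance can provide. In its hard instances, assortment optimization becomes hard once the decoys are deleted. Theorems 2 and 3 do not have this caveat, since Markov chain models stay approximable under deleting products and changing prices.

## 5. Conclusion and Open Problems

Ranking for revenue is harder than both ranking for engagement and assortment optimization. Under Markov chain choice with power-law patience, and assuming $\mathrm P\ne\mathrm{NP}$, a constant factor is possible exactly when the exponent is at least one. Below one, the optimal factor is $(\log\Delta)^{1-a+o(1)}$ under the Small-Set Expansion Hypothesis. For general choice models, optimal assortments yield exactly the factor $\kappa(\theta)$.

**Future Directions.** Our sharp exponent is conditional, and it is proved only for constant spread. Without the hypothesis we obtain a small positive power of the logarithm. Removing the hypothesis, or the remaining factor $(\log\log\Delta)^{1-a}$, is open. It would also be useful to have an analogue of $\kappa$ that describes Markov chain ranking for every patience distribution. Finally, Lemma 2 is the only step in the analysis of Algorithm 1 that needs more than substitution, apart from the subroutine. Finding other choice models that satisfy it is a natural way to extend Theorem 1.
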